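# Dini criteria for the vanishing of harmonic gradients on RCD spaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Philippis and Núñez-Zimbrón proved that harmonic functions on an RCD(K,N) space have zero gradient at points of finite density whose tangent cones are all sharp. We replace this hypothesis by the divergence of an integral that involves only diameters of small balls. This follows from a decay estimate valid at every point of every RCD(K,N) space, whose exponent is optimal for N ≥ 3. For noncollapsed spaces we also prove that nondegenerate harmonic coordinates exist at a point if and only if the volume deficit of small balls satisfies a Dini condition. At regular points where the condition fails, we find the asymptotic rate of degeneration.

## 1. Introduction

Throughout, $(X,d,m)$ is an $\mathsf{RCD}(-\kappa,N)$ space with $\kappa\ge0$ and $N<\infty$. It has full support and is not a point. We fix $x\in X$ and write $B_r=B_r(x)$ and $d_x=d(x,\cdot)$. The mean of $f$ over $B_r$ is $\langle f\rangle_r$, and $\|f\|_r=\langle |f|^2\rangle_r^{1/2}$. A function $f(r)$ is *Dini* if $|f(r)|/r$ is integrable near $0$.

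For a harmonic map $u=(u_1,\dots,u_k)$ put $G=(\nabla u_i\cdot\nabla u_j)$ and $G_r=\langle G\rangle_r$. The limit $G_0=\lim_{r\to0}G_r$ always exists (see Section 2). We say that the gradients are *independent at $x$* if $G_0$ is invertible.

### Previous results

De Philippis and Núñez-Zimbrón [DN, Theorem 1.1] proved that $\|\nabla u\|_r\to0$ under three hypotheses:

- $\Delta u\in L^p$ with $p>N$;
- the Bishop–Gromov density at $x$ is finite;
- every tangent cone at $x$ is *sharp*, that is, its cross-section has diameter less than $\pi$.

Honda–Sire [HS] and Honda–Peng [HP] showed that singular points obstruct bi-Lipschitz charts with bounded Laplacian. Cheeger, Colding and Minicozzi [CCM] showed that harmonic functions of linear growth split every tangent cone at infinity. See Huang–Huang [HH, Proposition 3.5] for RCD spaces, and Honda–Zhang [HZ, §2] for linearity of blow-ups at a point. We therefore regard it as known that a nonzero harmonic gradient forces every tangent cone to split a line. This gives no information at points where all tangent cones split.

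There are also quantitative results. Cheeger, Jiang and Naber [CJN, §8] gave a sufficient condition for nondegeneration of splitting maps in terms of entropy pinching; see [HZ] for a nonsmooth nondegeneracy theorem. On a noncollapsed space of dimension $n$, define the volume deficit
$$D(r)=1-\frac{\mathcal H^n(B_r)}{\omega_nr^n}.$$
Bruè, Mondino and Semola [BMS] proved that a splitting map satisfies $|D(r)|\le C\big(r^2+\int_0^r\langle|G-I|\rangle_{4t}\,dt/t\big)$ at regular points. The right side involves all smaller scales, so this bound does not show that $D$ is Dini when $G_0=I$. The bi-Lipschitz charts recently constructed at regular points in [O] are obtained by correcting the degeneration of harmonic charts. Theorem C below determines exactly where that degeneration occurs.

### New results

Define
$$\sigma(r)=1-\frac{\operatorname{diam}\overline{B_r}}{2r}\in[0,1],\qquad 
\Psi(s)=\begin{cases}s^{(N-1)/2},&N>3,\\ s/\log(e+1/s),&N=3,\\ s,&N<3,\end{cases}$$
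with $\Psi(0)=0$. The function $\Psi$ is increasing, convex and locally Lipschitz on $[0,\infty)$.

**Theorem A.** *There are $c,C>0$, depending only on $N$, with the following property. Put*
$$\Omega(r,R)=\exp\Big(-c\int_r^R\Psi(\sigma(s))\,\frac{ds}s\Big).$$
*Suppose $\kappa R^2\le1$ and $R\le\operatorname{diam}(X)/10$. If $u\in W^{1,2}(B_R)$ and $\Delta u\in L^2(B_R)$, then for $0<r\le R$,*
$$\|\nabla u\|_r\le C\,\Omega(r,R)\|\nabla u\|_R+C\int_r^R\Omega(r,s)\,\|\Delta u\|_s\,ds.\tag{1.1}$$

**Corollary 1.** *For $u$ as above, $\|\nabla u\|_r\to0$ in each of the following cases.*

*(a) $\int_0^R\|\Delta u\|_s\,ds<\infty$, as holds when $\Delta u\in L^p$ with $p>N$, and*
$$\int_0^R\Psi(\sigma(s))\,\frac{ds}s=\infty.\tag{1.2}$$
*Condition (1.2) holds in particular if one tangent cone at $x$ contains no line.*

*(b) $\Delta u\in L^N$, and no tangent cone at $x$ contains a line.*

Sharp cones contain no line, so each of (a) and (b) contains the theorem of [DN], with no density assumption. Condition (1.2) can also hold when every tangent cone splits, as the examples of Section 4 show.

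**Theorem B.** *Let $N\ge3$ and $0<\gamma<(N-1)/2$. There are an $\mathsf{RCD}(0,N)$ space, a point $x$ of finite density with $\int_0^1\sigma(s)^\gamma\,ds/s=\infty$, and a function $u$ harmonic near $x$ with $\lim_{r\to0}\|\nabla u\|_r>0$. For integer $N$ the space can be a convex subset of $\mathbb R^N$ with Lebesgue measure.*

So $(N-1)/2$ is the critical exponent for $N\ge3$, and Theorem A includes the endpoint for $N>3$. On exact cones this exponent corresponds to the diameter estimate in the quantitative Obata theorem of Cavalletti, Mondino and Semola [CMS]. Our proof uses no conical structure. We do not know whether the logarithm is needed for $N=3$, and we do not claim optimality for $N<3$.

Now let $N=n\ge2$ and $m=\mathcal H^n$. A point is *regular* if all its tangent cones are $\mathbb R^n$. Call a harmonic map $u$ into $\mathbb R^n$ a *chart at $x$* if $G_r$ is invertible for small $r$ and
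$$\big\langle|G_r^{-1/2}GG_r^{-1/2}-I|\big\rangle_r\to0.\tag{1.3}$$
At a regular point every sufficiently good splitting map is a chart (Lemma 4).

**Theorem C.** *Let $(X,d,\mathcal H^n)$ be an $\mathsf{RCD}(-\kappa,n)$ space, $n\ge2$, and let $x\in X$.*

1. *There exist $n$ functions harmonic near $x$ with independent gradients at $x$ if and only if $D$ is Dini.*
2. *Suppose $x$ is regular and $D$ is not Dini. Then no $n-1$ harmonic functions have independent gradients at $x$. Moreover, every chart at $x$ satisfies*
$$\log\det G_r=-(4+o(1))\int_r^1D(s)\,\frac{ds}s\qquad(r\to0).\tag{1.4}$$

For $n=2$ this settles the vanishing question at every point that has no half-plane as a tangent cone: all harmonic gradients vanish at $x$ if and only if $D$ is not Dini. At regular points this is Theorem C. At the remaining points $D$ has a positive limit and Corollary 1 applies.

## 2. Standard tools

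In Sections 2 and 3, constants depend only on $N$. We use the following facts at scales $r$ for which $\kappa r^2$ is bounded by an absolute constant. Laplacians are understood as measures.

**(T1) Comparison geometry** [St, Ra, G, MN]. For $s\le r$ we have $m(B_s(y))\ge c(s/r)^Nm(B_r(y))$. A local Poincaré inequality holds. In particular $\|f\|_r\le Cr\|\nabla f\|_r$ for $f\in W_0^{1,2}(B_r)$ and $r\le\operatorname{diam}(X)/10$. We have $|\nabla d_x|=1$ a.e. and $\Delta d_x^2\le(2N+C\kappa d_x^2)m$. There are cutoffs $0\le\phi\le1$, equal to $1$ on $B_r$ and supported in $B_{2r}$, with $r|\nabla\phi|+r^2|\Delta\phi|\le C$.

**(T2) Moser's inequalities** [BB, Chapter 8]. There is $b=b(N)\in(1,2)$ such that, for $w\in W^{1,2}_{\rm loc}(B_{2r})$ and $A\ge0$,
$$w\ge0,\ \ \Delta w\le Am\quad\Longrightarrow\quad\langle w^b\rangle_r^{1/b}\le C\big(\inf_{B_r}w+Ar^2\big),\tag{2.1}$$
$$\Delta w\ge-Am\quad\Longrightarrow\quad\sup_{B_r}w\le C\big(\langle w_+\rangle_{2r}+Ar^2\big).\tag{2.2}$$
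Suprema and infima are essential, and the centre is arbitrary. The case $A>0$ reduces to $A=0$ by adding a quadratic function of $t$ on $X\times\mathbb R$.

**(T3) Harmonic functions** [J, Sa]. A harmonic function $u$ is locally Lipschitz, $|\nabla u|^2\in W^{1,2}_{\rm loc}$, and $\Delta|\nabla u|^2\ge-2\kappa|\nabla u|^2m$. Put
$$L(r)=\sup_{B_r}|\nabla u|.$$
Then $L(r)\le C\|\nabla u\|_{2r}$, and $u$ is $L(r)$-Lipschitz along curves in $B_r$.

**(T4) Heat kernel** [JLZ]. If $\kappa\le1$ and $t\le1$, then
$$p_t(y,z)+\sqrt t\,|\nabla_zp_t(y,z)|\le C\,m(B_{\sqrt t}(y))^{-1}e^{-d(y,z)^2/(5t)}.$$

For harmonic $u$, applying (2.1) to $L(2r)^2-|\nabla u|^2$ gives
$$\big\langle(L(2r)^2-|\nabla u|^2)^b\big\rangle_r^{1/b}\le C\big(L(2r)^2-L(r)^2+\kappa r^2L(2r)^2\big).\tag{2.3}$$
Since $L$ is monotone, the right side tends to $0$ and is Dini. By polarization, for every harmonic map the limit $G_0$ exists, and
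$$\langle|G-G_0|\rangle_r\to0,\qquad \langle|G-G_r|\rangle_r\ \text{ is Dini}.\tag{2.4}$$

## 3. Proof of Theorem A

If $N\le2$, regard $X$ as an $\mathsf{RCD}(-\kappa,5/2)$ space. This does not change $\Psi$, so we may assume $N>2$.

The idea is that if $L$ barely drops between two scales, then $u$ grows at almost its maximal rate in some direction from $x$. The same holds for $-u$, which forces the ball to have almost maximal diameter.

In Lemma 2 and Proposition 3 we assume that $m(B_1)=1$, $X\ne B_{16}$, $\kappa\le1$, and that $u$ is harmonic on $B_{16}$ with $u(x)=0$ and $|\nabla u|\le1$. Thus $u$ is $1$-Lipschitz on $B_4$. Put $w=1-|\nabla u|^2$, and let $\varepsilon>0$ satisfy
$$\kappa+\int_{B_4}w\,dm\le\varepsilon.$$

The first step bounds $w$ by a function of $u$ alone, up to an error with small integral.

**Lemma 2.** *For $0<\rho<1$ there are a continuous function $g\ge0$ on $\mathbb R$ and a function $w_1\ge0$ on $X$ such that $w\le g(u)+w_1$ a.e. on $B_1$, and*
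$$\int w_1\,dm\le C\varepsilon\rho^2,\qquad \sup g\le C\varepsilon\rho^{2-N},\qquad\int_{-1}^1g\le C\varepsilon\Big(1+\int_{\rho^2}^1t^{(1-N)/2}dt\Big).$$

*Proof.* Take a cutoff $\phi$ as in (T1), equal to $1$ on $B_2$ and supported in $B_4$. By (T3), $\nu=\phi\,(2\varepsilon m-\Delta w)$ is a nonnegative measure. Its mass is $\int(2\varepsilon\phi-w\Delta\phi)\,dm\le C\varepsilon$.

Let $P_t$ be the heat semigroup. For $y\in B_1$, $t\le1$ and $p=p_t(y,\cdot)$, integration by parts gives
$$-\frac d{dt}P_t(\phi w)(y)=-\int p\phi\,d\Delta w+\int w\,(p\Delta\phi+2\nabla p\cdot\nabla\phi)\,dm\le\int p\,d\nu+C\varepsilon.$$
Here we used that $p+|\nabla p|\le C$ outside $B_2$, by (T1) and (T4). Also $P_1(\phi w)(y)\le C\varepsilon$. Integrating in $t$, we get for a.e. $y\in B_1$
$$w(y)\le C\varepsilon+\int_0^1\!\!\int p_t(y,z)\,d\nu(z)\,dt.$$
Let $w_1$ be the part of the double integral with $t\le\rho^2$. Then $\int w_1\,dm=\rho^2\nu(X)$. By (T1), (T4) and $d(y,z)\ge|u(y)-u(z)|$, the rest is at most $g(u(y))$, where
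$$g(s)=C\varepsilon+C\int_{\rho^2}^1t^{-N/2}\int e^{-(s-u(z))^2/(5t)}\,d\nu(z)\,dt.$$
The exponential is at most $1$, and its integral in $s$ is $C\sqrt t$. This gives the two bounds on $g$. ∎

Put $E=d_x-u\ge0$ and $a(r)=r^{-1}\min_{\{d_x=r\}}E\in[0,2]$. The function $E$ is nondecreasing along geodesics from $x$.

**Proposition 3.** *There is $\theta=\theta(N)\in(0,1/100]$ such that*
$$\Psi(a(1/2))\le\tfrac12\Psi(a(\theta))+C\varepsilon.$$

*Proof.* Choose $z$ with $d_x(z)=\theta$ and $E(z)=\theta a(\theta)$. If $\rho\le\theta/4$, Laplacian comparison gives $\Delta E\le(C/\theta)m$ on $B_{2\rho}(z)$. By (2.1), the mean of $E$ over $B_\rho(z)$ is at most $\delta/2$, where
$$\delta=2C_1\big(\theta a(\theta)+\rho^2/\theta\big)$$
and $C_1=C_1(N)\ge1$ does not depend on $\theta$. Fix $\theta=1/(100C_1)$. Then
$$\rho^2\le\delta\le a(\theta)/50+C\rho^2.$$

Set $\rho=(A\varepsilon)^{1/(N-1)}$, where $A=A(N)\ge1$ is chosen below. Since $a\le2$, it suffices to treat $\varepsilon\le\varepsilon_0(N,A)$. Take $g$ and $w_1$ from Lemma 2, and put $\Gamma(s)=\int_{-1}^sg$. The mean of $w$ over $B_\rho(z)$ is at most $C\varepsilon\rho^{2-N}\le C\rho$. For small $\varepsilon_0$ this mean is therefore at most $1/4$, and
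$$\rho\le\theta/4,\qquad g\le1/2,\qquad\delta+\Gamma(1)\le1/5.$$

On $B_1$ define
$$F=(\delta+\Gamma(u)-E)_+.$$
We have $\nabla u\cdot\nabla E\le|\nabla u|-|\nabla u|^2\le w/2$. Hence, a.e. on $\{F>0\}$,
$$\nabla u\cdot\nabla F\ge g(u)(1-w)-w/2\ge g(u)-w\ge-w_1.\tag{3.1}$$
Moreover $F|\nabla u|^2\ge(\delta-E)_+(1-w)\ge\delta-E-\delta w$. Therefore
$$\int_{B_\rho(z)}F|\nabla u|^2dm\ge\frac\delta4\,m(B_\rho(z))\ge c\rho^{N+2}.\tag{3.2}$$

We claim that $F>0$ somewhere on $B_1\cap\{u\ge1/2\}$. Suppose not. Let $\psi$ be the continuous function that equals $1$ on $[u(z)+\rho,1/2]$, vanishes outside $[u(z)-\rho,3/5]$, and is affine on the two remaining intervals. Where $\psi(u)F\ne0$ we have $d_x<u+1/5\le4/5$. Thus $\psi(u)F$ is Lipschitz with compact support in $B_1$. By assumption, $F$ vanishes where $\psi'(u)<0$. Harmonicity, (3.1) and (3.2) give
$$0=\int_{B_1}\nabla u\cdot\nabla(\psi(u)F)\,dm\ge\frac1{2\rho}\int_{B_\rho(z)}F|\nabla u|^2dm-\int w_1\,dm\ge(cA-C)\varepsilon\rho^2.$$
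The constants $c$ and $C$ here do not depend on $A$. For large $A$ this is a contradiction, and the claim follows.

So some $y\in B_1$ has $d_x(y)\ge u(y)\ge1/2$ and $E(y)<\delta+\Gamma(1)$. Monotonicity of $E$ along a geodesic from $x$ to $y$ yields
$$a(1/2)\le2\delta+2\Gamma(1)\le\tfrac12a(\theta)+C\Phi.$$
Here, by Lemma 2, we may take $\Phi=\varepsilon^{2/(N-1)}$ if $N>3$, $\Phi=\varepsilon\log(1/\varepsilon)$ if $N=3$, and $\Phi=\varepsilon$ if $N<3$. In each case $\Psi(2C\Phi)\le C'\varepsilon$. Convexity of $\Psi$ finishes the proof. ∎

Since $X$ is geodesic, $\operatorname{diam}\overline{B_r}\le\operatorname{diam}\overline{B_s}+2(r-s)$ for $s\le r$. Equivalently,
$$r\sigma(r)\ \text{ is nondecreasing}.\tag{3.3}$$

**Proof of Theorem A for harmonic $u$.** Assume $u(x)=0$. Put
$$r_j=(2\theta)^jR/2,\qquad s_j=r_j/32,\qquad L_j=L(r_j).$$
The case $r>R/2$ follows from doubling, so let $r_{k+1}<r\le r_k$. We may assume $L_k>0$. Define
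$$a_j^\pm=1-\frac{\max_{\{d_x=s_j\}}(\pm u)}{L_js_j}\in[0,2],\qquad\varepsilon_j=1-\frac{L_{j+1}}{L_j}+\kappa r_j^2.$$

For $j<k$, rescale the distance, the measure and $\pm u$ so that $r_j=16$, $m(B_1)=1$ and $L_j=1$. By (2.3) at radius $r_j/2$, Proposition 3 applies with any $\varepsilon>C\varepsilon_j$. The radii $s_j$ and $s_{j+1}$ become $1/2$ and $\theta$. Thus $a(1/2)=a_j^\pm$, and
$$a(\theta)=1-(1-a_{j+1}^\pm)L_{j+1}/L_j\le a_{j+1}^\pm+\varepsilon_j.$$
Hence $\Psi(a_j^\pm)\le\frac12\Psi(a_{j+1}^\pm)+C\varepsilon_j$. Summing and absorbing gives
$$\sum_{j<k}\Psi(a_j^\pm)\le C+C\sum_{j<k}\varepsilon_j\le C+C\log(L_0/L_k).$$

The oscillation of $u$ on $\overline{B_{s_j}}$ is at most $L_j\operatorname{diam}\overline{B_{s_j}}$, so $\sigma(s_j)\le(a_j^++a_j^-)/2$. By (3.3), $\Psi(\sigma(s))\le C\Psi(\sigma(s_j))$ for $s\in[s_{j+1},s_j]$. Consequently
$$\int_r^R\Psi(\sigma(s))\frac{ds}s\le C+C\log(L_0/L_k).$$
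Since $\|\nabla u\|_r\le L_k$ and $L_0\le C\|\nabla u\|_R$, this is (1.1).

**The general case.** By doubling we may assume $r\le R/4$. Now put $r_j=2^{-j}R$ and choose $k$ with $r_{k+1}<r\le r_k$. For $j\ge1$ let $h_j$ be harmonic on $B_{r_j}$ with $u-h_j\in W_0^{1,2}(B_{r_j})$. Testing the equation with $u-h_j$ gives
$$\|\nabla(u-h_j)\|_{r_j}\le Cr_j\|\Delta u\|_{r_j}.$$
On $B_{r_k}$ write $u=h_1+\sum_{j=1}^{k-1}(h_{j+1}-h_j)+(u-h_k)$. Apply the harmonic case to $h_1$ and to each $h_{j+1}-h_j$. Since $\Omega$ changes by a bounded factor when an argument is doubled, we obtain
$$\|\nabla u\|_r\le C\Omega(r,R)\|\nabla u\|_R+C\sum_{j=1}^k\Omega(r,r_j)\,r_j\|\Delta u\|_{r_j}.$$
The $j$th summand is at most $C\int_{r_j}^{r_{j-1}}\Omega(r,s)\|\Delta u\|_s\,ds$. This proves (1.1). ∎

**Proof of Corollary 1.** For $p\ge2$, Hölder's inequality and (T1) give
$$\|\Delta u\|_s\le C_{x,p}\,s^{-N/p}\|\Delta u\|_{L^p(B_s)}.$$
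Since $\Delta u\in L^2$, exponents below $2$ may be replaced by $2$. So $\Delta u\in L^p$ with $p>N$ implies $\int_0^R\|\Delta u\|_sds<\infty$, and $\Delta u\in L^N$ implies $s\|\Delta u\|_s\to0$.

Under (a), the conclusion follows from (1.1) by dominated convergence. If (1.2) fails, then $\sigma(r)\to0$ by (3.3). In every tangent cone the base point is then the midpoint of arbitrarily long segments, and so lies on a line. This proves the last assertion of (a).

For (b), suppose $\sigma(r_i)\to0$ along some $r_i\to0$. Choose $s_i$ with $s_i/r_i\to0$ and $r_i\sigma(r_i)/s_i\to0$. By (3.3), $\sigma(Ss_i)\to0$ for each fixed $S$, so a tangent cone along $s_i$ contains a line. This is excluded, so $\liminf_{r\to0}\sigma(r)>0$. Hence $\Omega(r,s)\le C_x(r/s)^\alpha$ for some $\alpha>0$. Together with $s\|\Delta u\|_s\to0$, estimate (1.1) gives the conclusion. ∎

## 4. Proof of Theorem B

Take $j=N-1$ if $N$ is an integer, and $j=1$ otherwise. On $\mathcal C=\mathbb R\times[0,\infty)^j$, with points $z=(t,y)$, put
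$$\ell(y)=y_1+\dots+y_j,\qquad m=\ell^{\,N-1-j}\,dt\,dy.$$
Let $\varphi\ge0$ be an even convex function on $\mathbb R$ such that $\rho(r)=\varphi(r)/r\to0$ as $r\to0$. Set
$$X=\{(t,y)\in\mathcal C:\ell(y)\ge\varphi(t)\},\qquad x=0.$$
The set $X$ is convex and $\ell$ is linear, so $(X,|\cdot|,m)$ is $\mathsf{RCD}(0,N)$. Write $\mathcal C_r=\mathcal C\cap\{|z|<r\}$. Since $\int_{\{\ell\le s\}}\ell^{N-1-j}dy=cs^{N-1}$,
$$m(\mathcal C_r\setminus X)\le Cr\varphi(r)^{N-1}=o(r^N).\tag{4.1}$$
In particular $x$ has finite density. If $f$ is Lipschitz and supported in $\overline{B_r}$, then integrating first in $t$ gives
$$\Big|\int_X\partial_tf\,dm\Big|\le C\varphi(r)^{N-1}\sup|f|,\tag{4.2}$$
because only lines with $\ell(y)\le\varphi(r)$ contribute. By approximation, (4.2) also holds for bounded $f\in W^{1,2}_0(B_r)$.

**A lower bound for $\sigma$.** Let $z=(t,y)$ and $z'=(t',y')$ lie in $\overline{B_r}$. If $|t|,|t'|\le r/2$, then $|z-z'|^2\le5r^2/2$, since $y\cdot y'\ge0$. Otherwise
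$$|z-z'|^2\le4r^2-|y+y'|^2\le4r^2-\varphi(r/2)^2/j.$$
Hence $\sigma(r)\ge c\rho(r/2)^2$ for small $r$.

**A nonvanishing gradient.** Assume that $\rho^{N-1}$ is Dini. For small $R$ let $u$ be harmonic on $B_{2R}$ with $u-t\in W^{1,2}_0(B_{2R})$. By uniqueness $u$ is odd in $t$, so $u(0)=0$. By the maximum principle $|u|\le2R$. By (4.2),
$$\int_{B_{2R}}|\nabla(t-u)|^2dm=\int_{B_{2R}}\partial_t(t-u)\,dm=o(R^N).$$
Thus $\|u-t\|_R=o(R)$, and by (T3) $u$ is $C$-Lipschitz on $B_R$, with $C$ independent of $R$. Extend $u|_{B_R}$ to a $C$-Lipschitz function on $\mathcal C$, and put
$$A(r)=r^{-N-2}\int_{\mathcal C_r}tu\,dm.$$
By (4.1), $A(R)=c_0+o(1)$ as $R\to0$, where $c_0=\int_{\mathcal C_1}t^2dm>0$.

For $r\le R$ let $\zeta=(r^2-|z|^2)_+/2$. The identity $\int_X\nabla u\cdot\nabla(t\zeta)\,dm=0$ and (4.2) give
$$\int_{B_r}t\,(z\cdot\nabla u-u)\,dm=\int_X\partial_t(u\zeta)\,dm=O\big(r^3\varphi(r)^{N-1}\big).$$
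By (4.1) the same bound holds for the integral over $\mathcal C_r$. As $m$ is homogeneous of degree $N$, for a.e. $r\le R$ we get
$$rA'(r)=r^{-N-2}\int_{\mathcal C_r}t\,(z\cdot\nabla u-u)\,dm=O(\rho(r)^{N-1}).$$
If $R$ is small, it follows that $A(r)\ge c_0/2$ for all $r\le R$. On the other hand, (4.1) gives $A(r)\le CL(r)+o(1)$ as $r\to0$. By (T3), $\lim_{r\to0}\|\nabla u\|_r>0$.

**Choice of $\varphi$.** Take $\varphi(t)=|t|(\log(1/|t|))^{-\beta}$ near $0$, continued affinely, with $\beta=1/(2\gamma)$. Since $\beta(N-1)>1$, the function $\rho^{N-1}$ is Dini. But $\sigma(r)^\gamma\ge c/\log(1/r)$ is not Dini. ∎

For $N>3$, this argument and Corollary 1 show that (1.2) is necessary and sufficient for the vanishing of all harmonic gradients at $x$ within this family of spaces. Both behaviours occur, although the tangent cone is always $\mathcal C$, which contains a line.

## 5. Proof of Theorem C

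Now $N=n\ge2$ and $m=\mathcal H^n$. We use four more known facts.

**(N1) Density** [DG]. The function $D$ has a limit at $0$, and $-Cr^2\le D(r)\le1$ for $r\le1$. The limit is $0$ if and only if $x$ is regular.

**(N2) Stability** [AH, §4]. Along a convergent sequence of rescalings, locally uniformly bounded and Lipschitz harmonic functions subconverge to harmonic functions. The convergence is locally uniform and locally strong in $W^{1,2}$. Conversely, a harmonic function on a ball of the limit is, on smaller balls, such a limit.

**(N3) Splitting maps** [CJN, §7], [BNS, §3], [HP]. Call $v$ *$\delta$-splitting at scale $r$* if $v:B_{100r}\to\mathbb R^n$ is harmonic, $v(x)=0$, and $\kappa r^2+\langle|G-I|\rangle_{100r}\le\delta$. For every $\varepsilon>0$ there is $\delta=\delta(n,\varepsilon)>0$ such that these maps have the following properties.

- (a) *Canonical Reifenberg theorem.* On $B_r$, the map $v$ is injective and distorts distances by at most $\varepsilon r$. The image $v(B_r)$ contains $\{|z|<r/2\}$.
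- (b) *Transformation theorem.* For each $s\le r$ there is an invertible matrix $T_s$ with $\langle|T_sGT_s^{\mathsf T}-I|\rangle_s\le\varepsilon$.

**(N4) Area formula.** For an injective Lipschitz map $v:B\to\mathbb R^n$,
$$\int_Bf(v)\sqrt{\det G}\,dm=\int_{v(B)}f\,dz.$$
This follows from the Euclidean formula, since $X$ is $(1+\varepsilon)$-bi-Lipschitz rectifiable for every $\varepsilon>0$ [MN, DG] and the gradient norm of a Lipschitz function equals its local slope a.e. [Ch].

**Lemma 4.** *If $x$ is regular and $\delta\le\delta(n)$, every $\delta$-splitting map $u$ is a chart at $x$. In particular, charts exist at regular points.*

*Proof.* Let $r$ be the scale of $u$. By (N3b) with small $\varepsilon$ and doubling, $G_s$ is invertible and $G_{2s}\le\sqrt2\,G_s$ for $s\le r/2$. By (T3),
$$|\nabla(G_s^{-1/2}u)|\le CS^{1/4}\quad\text{on }B_{Ss},\qquad1\le S\le r/(2s).$$
Every limit of the maps $s^{-1}G_s^{-1/2}u$ on the rescaled spaces is therefore harmonic on $\mathbb R^n$, with gradient of sublinear growth. So it is linear. Strong convergence shows that its Gram matrix is $I$, and gives (1.3). Splitting maps exist by (N2), applied to the coordinates of $\mathbb R^n$. ∎

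**Proposition 5.** *Let $u$ be a chart at $x$. Then one of the following holds:*

- *$G_0$ is invertible and $D$ is Dini;*
- *$\det G_r\to0$, $D$ is not Dini, and (1.4) holds.*

*If $u_1,\dots,u_{n-1}$ have independent gradients at $x$, the first alternative holds.*

*Proof.* Assume $u(x)=0$ and fix a small $R$. Constants may now depend on $X$, $x$ and $u$, but not on $r$. The symbol $o(\cdot)$ refers to $r\to0$.

**Step 0: normalization.** Fix a smooth $\chi\ge0$ on $[0,\infty)$, supported in $[0,1/9]$, with $\int_{\mathbb R^n}\chi(|z|^2)\,dz=1$. Put
$$M(r)=\frac{\int\chi(d_x^2/r^2)\,G\,dm}{\int\chi(d_x^2/r^2)\,dm},\qquad J(r)=-\log\det M(r).$$
By (1.3) and doubling, $M(r)$ and $G_{Sr}$ both equal $(1+o(1))G_r$ as quadratic forms, for each fixed $S$. Let $T=T(r)$ be lower triangular with $TM(r)T^{\mathsf T}=I$.

When working at scale $r$, we divide distances by $r$ and the measure by $r^n$. Balls, gradients and integrals then refer to the rescaled space. There we put
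$$v=r^{-1}Tu,\qquad H=(\nabla v_i\cdot\nabla v_j)-I,\qquad q=d_x^2,\qquad Q=|v|^2.$$
We have $\int_{B_S}|H|\,dm=o(m(B_1))$ for each fixed $S$. So (N3a) applies with $\varepsilon=o(1)$, and $x$ is regular. In particular $\int\chi(q)\,dm=1+o(1)$. By construction,
$$\int\chi(q)H\,dm=0.\tag{5.1}$$
Differentiating $M$ and using (5.1) gives
$$rJ'(r)=(1+o(1))\int2q\chi'(q)\operatorname{tr}H\,dm.\tag{5.2}$$

**Step 1: a telescoping bound for $H$.** In the original space, define norms $[\xi]_r=\sup_{B_r}|\nabla(\xi\cdot u)|$ on $\mathbb R^n$. Put
$$\Lambda(r)=\log\mathcal L^n\{\xi:[\xi]_r\le1\},\qquad\eta(r)=\Lambda(r)-\Lambda(2r)+r^2.$$
The function $\Lambda$ is nonincreasing. Hence $\eta\ge r^2$ and
$$\int_r^R\eta(s)\frac{ds}s\le(\log2)\,\Lambda(r)+C.\tag{5.3}$$

For unit vectors $\xi$, equation (5.1) and inequality (2.2), applied to $\xi^{\mathsf T}H\xi$, give uniformly
$$1\le[T^{\mathsf T}\xi]_r\le[T^{\mathsf T}\xi]_{2r}\le1+o(1).$$
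Thus $\eta\to0$ and
$$J=2\Lambda+O(1).\tag{5.4}$$
In polar coordinates, $e^{\Lambda(s)}=n^{-1}|\det T|\int_{\mathbb S^{n-1}}[T^{\mathsf T}\xi]_s^{-n}d\xi$. Taking $s=r$ and $s=2r$, we obtain
$$\int_{\mathbb S^{n-1}}\big([T^{\mathsf T}\xi]_{2r}^2-[T^{\mathsf T}\xi]_r^2\big)\,d\xi\le C\eta.$$

By (2.3), the distance in $L^b(B_1)$ from $\xi^{\mathsf T}H\xi$ to a constant is at most
$$C\big([T^{\mathsf T}\xi]_{2r}^2-[T^{\mathsf T}\xi]_r^2+r^2\big).$$
By (5.1), that constant obeys the same bound. Integrate over $\xi$, using $|H|\le C\int_{\mathbb S^{n-1}}|\xi^{\mathsf T}H\xi|\,d\xi$ and Minkowski's inequality. This gives $\|H\|_{L^b(B_1)}\le C\eta$. Since $H$ is bounded on $B_1$, and using (2.2) once more, we conclude that
$$\int_{B_1}|H|\,dm\le C\eta,\qquad\int_{B_1}|H|^2dm\le C\eta^b=o(\eta),\qquad H\le C\eta I\ \text{ on }B_{1/2}.\tag{5.5}$$

**Step 2: comparison of $Q$ and $q$.** On $B_{1/2}$, the last bound in (5.5) gives
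$$Q\le(1+C\eta)q,\qquad|\nabla Q|^2\le4(1+C\eta)Q.$$
Since $|\nabla q|^2=4q$, it follows that $\nabla(q-Q)\cdot\nabla q\ge2(q-Q)-C\eta$. We also have $\Delta Q=(2n+2\operatorname{tr}H)m$ and $\Delta q\le(2n+Cr^2)m$. Therefore
$$\int_{B_{1/2}}\nabla(q-Q)\cdot\nabla q\,dm=\int(\tfrac14-q)_+\,d\Delta(q-Q)\le C\eta.$$
As $q-Q\ge-C\eta$, we get $\int_{B_{1/2}}|q-Q|\,dm\le C\eta$. By (N3a), $\sup_{B_1}|q-Q|=o(1)$. Hence
$$\int_{B_{1/2}}(q-Q)^2dm=o(\eta).\tag{5.6}$$
Also, for small $r$, the set $B_1\cap\{Q\le1/9\}$ is compactly contained in $B_{1/2}$.

**Step 3: the defect in Laplacian comparison is Dini.** In the original space let
$$\mu=2n\,m-\Delta d_x^2,\qquad\tau(r)=r^{-n}|\mu|(B_{r/2}),\qquad V(r)=r^{-n-2}\int(r^2-d_x^2)_+\,dm.$$
The function $V$ is bounded near $0$. Integration by parts gives
$$r^{-n-2}\int(r^2-d_x^2)_+\,d\mu=(2n+4)V(r)-4r^{-n}m(B_r)=-2rV'(r).$$
Since $\mu\ge-Cd_x^2\,m$, we get $\tau(r)\le-CrV'(r)+C'r^2$. So $\tau$ is Dini. In the rescaled space $\mu=2n\,m-\Delta q$ and $|\mu|(B_{1/2})=\tau$.

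**Step 4: expansion of the area formula.** Put $\psi(s)=4s\chi'(s)+(2n-4)\chi(s)$. Then
$$\int_{\mathbb R^n}\psi(|z|^2)\,dz=-4,\qquad\Delta(\chi(q))=\psi'(q)\,m-\chi'(q)\,\mu.$$
Integrating by parts twice and using (5.1), we find
$$\int\psi'(q)(Q-q)\,dm=\int\chi(q)\,d\Delta(Q-q)+O(\tau)=O(\tau).$$
On $B_{1/2}$, Taylor's formula gives
$$\psi(Q)\sqrt{\det(I+H)}=\psi(q)+\psi'(q)(Q-q)+\tfrac12\psi(q)\operatorname{tr}H+O\big(|H|^2+(Q-q)^2\big).$$
By (N3a) and (N4), the integral of the left side over $B_{1/2}$ is $-4$. By (5.1), (5.2) and (5.5), $\frac12\int\psi(q)\operatorname{tr}H\,dm=rJ'(r)+o(\eta)$. With (5.5) and (5.6) we obtain
$$-4=\int\psi(q)\,dm+rJ'(r)+O(\tau)+o(\eta).$$

Put $k(s)=\omega_ns^n\frac d{ds}\psi(s^2)$, so that $\int_0^1k=4$. The rescaled ball $B_s$ has measure $\omega_ns^n(1-D(rs))$. Hence $\int\psi(q)\,dm=-4+\int_0^1k(s)D(rs)\,ds$, and
$$-rJ'(r)=\int_0^1k(s)D(rs)\,ds+O(\tau(r))+o(\eta(r)).$$
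Integrate against $dr/r$. Since $D$ is bounded, $\int_0^1|k(s)\log s|\,ds<\infty$ and $\tau$ is Dini,
$$J(r)=4\int_r^RD(s)\frac{ds}s+O(1)+\int_r^Ro(\eta(s))\frac{ds}s.\tag{5.7}$$

Suppose $\Lambda$ is bounded. Then $G_0$ is invertible by (5.4). By (5.3) and (5.7), $\int_r^RD\,ds/s$ is bounded, so $D$ is Dini by (N1).

Otherwise $\Lambda\to\infty$. By (5.3) and (5.4), $J\to\infty$ and the last term of (5.7) is $o(J)$. This gives the second alternative.

**Step 5: $n-1$ independent gradients suffice.** Suppose $u_1,\dots,u_{n-1}$ have independent gradients at $x$. Denote upper left $(n-1)\times(n-1)$ blocks by a hat. Since $T$ is lower triangular, $\hat T\hat M\hat T^{\mathsf T}=I$ and $\hat H=\hat T(\hat G-\hat M)\hat T^{\mathsf T}$. Thus $\hat T$ stays bounded, and by (2.4) the function $\beta(r)=\int_{B_1}|\hat H|\,dm$ is Dini.

Let $Z$ be a fixed smooth vector field on $\mathbb R^n$ supported in $\{|z|\le1/3\}$. Summing over repeated indices, harmonicity and the area formula give, respectively,
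$$\int_{B_1}(\delta_{ij}+H_{ij})\,\partial_jZ_i(v)\,dm=0,\qquad\int_{B_1}(\operatorname{div}Z)(v)\sqrt{\det(I+H)}\,dm=0.$$
Subtracting and using (5.5),
$$\int_{B_1}\big(H_{ij}-\tfrac12\delta_{ij}\operatorname{tr}H\big)\,\partial_jZ_i(v)\,dm=o(\eta).$$

Choose $Z(z)=\chi(|z|^2)(-z_1,\dots,-z_{n-1},z_n)$. For $i<n$ we have $\partial_nZ_i+\partial_iZ_n=0$, so the entries $H_{in}$ drop out. The coefficient of $H_{nn}$ is $\frac12\big(n\chi(Q)+2Q\chi'(Q)\big)$. All other entries belong to $\hat H$. Hence
$$\int_{B_1}\big(n\chi(Q)+2Q\chi'(Q)\big)\operatorname{tr}H\,dm=O(\beta)+o(\eta).$$
Replacing $Q$ by $q$ costs $o(1)\int_{B_1}|H|\,dm=o(\eta)$. By (5.1) and (5.2), $rJ'(r)=O(\beta)+o(\eta)$. If $\Lambda\to\infty$, integration and (5.3) would give $J=o(\Lambda)$, contradicting (5.4). So $\Lambda$ is bounded, and the first alternative holds. ∎

**Proof of Theorem C.** Suppose $n$ harmonic functions have independent gradients at $x$. By (2.4) they form a chart, so $D$ is Dini by Proposition 5. Conversely, suppose $D$ is Dini. Then $x$ is regular by (N1), a chart exists by Lemma 4, and its matrix $G_0$ is invertible by Proposition 5. This proves part 1.

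In part 2, formula (1.4) is the second alternative of Proposition 5. Suppose that $f=(f_1,\dots,f_{n-1})$ is harmonic with independent gradients at $x$. After an affine change we may assume $f(x)=0$ and that its limiting Gram matrix is $I$. By (2.4) and (N2), a sequence of blow-ups of $f$ converges strongly to $n-1$ orthonormal linear functions on $\mathbb R^n$. Approximate the remaining coordinate by harmonic functions, using (N2). At some small scale this produces a $\delta(n)$-splitting map $(f,f_n)$, which is a chart by Lemma 4. The last assertion of Proposition 5 then shows that $D$ is Dini, a contradiction. ∎
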